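\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[round]{natbib}
\usepackage{algorithm}
\usepackage{algpseudocode}

\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\expit}{expit}
\DeclareMathOperator{\logit}{logit}
\DeclareMathOperator{\kl}{kl}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theorem}[lem]{Theorem}
\newtheorem{proposition}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lem]{Remark}

\title{Exact Simulation from Marginal Structural Models\\ with Competing Risks and Markov Hazards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Methods for time-varying confounding are usually tested on data generated from a known marginal structural model. The available exact algorithm, based on pair-copulas, has cost quadratic in the number $K$ of visits. It does not cover cause-specific or subdistribution hazards, and it cannot in general restrict the hazard to depend on recent covariates only. Risk-score models have both of these features, but have so far been simulated approximately. We give an exact algorithm for risk-score models that needs only draws from the covariate process. For a monotone copula with a smooth positive density, it uses $O(K/S^2)$ draws per individual on average, where $S$ is the smallest marginal probability of remaining event-free. For interventional data it uses $O(K/S)$ draws. Neither the factor $K$ nor the exponents of $S$ can be improved. We also show that a condition on the copula is necessary. With a Gaussian copula of correlation $\rho$, exact simulation is possible at finite expected cost, but every exact algorithm needs at least $S(1-\rho^2)^{-K}$ draws in the worst case.
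\end{abstract}

\section{Introduction}\label{sec:intro}

In a longitudinal study, treatment typically responds to covariates that earlier treatment has changed. Marginal structural models \citep{robins2000} deal with this by modeling the outcome under an intervention, averaged over the time-varying covariates. To assess an estimator or plan a study, one wants to generate data in which such a model holds with chosen parameter values. The difficulty is that data are generated from conditional hazards, whereas the model constrains the average of these hazards over a risk set whose composition changes with time.

\citet[Proposition 5.2]{lin2025} gave an exact solution for survival outcomes. Their algorithm evaluates $O(pK^2)$ analytic expressions for $p$ covariates and $K$ visits, and it works with the conditional distribution function of each covariate. They leave two problems open. One is to simulate competing risks from models for cause-specific or subdistribution hazards. The other is to impose a Markov condition, under which the hazard depends on the covariate history only through its latest values. The risk-score model of \citet{seaman2024}, extended by \citet{seaman2025}, can express both requirements. However, it involves the distribution of the score among survivors, which those papers estimate by Monte Carlo, so that their output follows the model only approximately.

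We solve both problems by simulating the risk-score model exactly (Theorem~\ref{thm:main}). The covariates may be discrete, continuous or of any other type, provided that they can be sampled. For a smooth positive copula density and a bounded cumulative hazard, the expected cost is linear in $K$. We also find the best exponent in the dependence on the survival probability (Theorem~\ref{thm:lower}). One would like the same result for every monotone copula, and above all for the Gaussian copula used in practice. We prove that this is false: the Gaussian copula forces a cost exponential in $K$ (Theorem~\ref{thm:gauss}).

Section~\ref{sec:lit} discusses earlier work, and Section~\ref{sec:prelim} sets up the model. Section~\ref{sec:method} presents the algorithm, Section~\ref{sec:limits} establishes the limits of exact simulation, and Section~\ref{sec:discuss} describes what remains open. Proofs are in the appendices.

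\section{Related Literature}\label{sec:lit}

Early methods obtain a known marginal model by restricting the data-generating process, for example through a shared latent variable \citep{havercroft2012}, short memory \citep{young2014} or additive hazards \citep{keogh2021}. The frugal parameterization of \citet{evans2024} instead treats the causal margin as a free parameter and adds a description of the dependence. For survival outcomes it has been implemented in two ways:
\begin{enumerate}[label=(\roman*)]
\item \citet{lin2025} link the outcome to each past covariate by a pair-copula. The quantiles among survivors can then be updated in closed form, but the resulting hazard involves the whole covariate history.
\item \citet{seaman2024} link the outcome to one risk score by one copula, and estimate its quantile from a large set of matched individuals. \citet{seaman2025} extends this to other copulas and to competing risks.
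\end{enumerate}
We use the dependence model in (ii), including the idea of auxiliary individuals who share the treatment history. Our contribution is to simulate it exactly and to determine the cost of doing so.

Turning samples from an unknown distribution into an event whose probability is a given function of that distribution is the Bernoulli factory problem \citep{keane1994,nacu2005}. \citet{latuszynski2011} relate it to unbiased estimators with values in $[0,1]$, and \citet{koskela2025} construct such estimators for smooth functions of one probability. Our bias correction combines Richardson extrapolation with a randomized remainder, in the spirit of \citet{mcleish2011} and \citet{rhee2015}. Its cost is controlled by the principle that maps which preserve order and mass are $L^1$ contractions \citep{crandall1980}. Related comparison arguments are used for particle systems with selection \citep{atar2020}. For the Gaussian copula we use the Poisson clock of \citet{huber2017}.

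\section{Preliminaries}\label{sec:prelim}

\subsection{The causal margin}

An individual has baseline covariates $Z$, and has covariates $L_k$ and treatment $A_k$ at visits $k=0,\dots,K$. These take values in standard Borel spaces, and bars denote histories. The user specifies the law of $Z$ and, for individuals who are event-free at visit $k$, the kernels of $L_k$ given $(Z,\bar L_{k-1},\bar A_{k-1})$ and of $A_k$ given $(Z,\bar L_k,\bar A_{k-1})$. The outcome is an event time $T$ with a cause $\Delta\in\{1,\dots,D\}$.

The marginal structural model is any family of cumulative incidence functions
\begin{equation}\label{eq:msm}
F_d(t)=\Pr\{T\le t,\ \Delta=d\mid do(\bar a),\,Z=z\},\qquad 0\le t\le K+1,
\end{equation}
such that $F_d(0)=0$ and $F_d(t)$ depends on $\bar a$ only through $\bar a_k$ when $t\le k+1$. Models for cause-specific or subdistribution hazards are ways of specifying these functions; see Section~\ref{sec:example}. We suppress $(\bar a,z)$ and write
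\[
S=1-\sum_d F_d(K+1),\qquad S_*=\inf_{\bar a,z}S,
\]
assuming $S_*>0$.

Divide each interval into $D$ \emph{stages}. Stage $j=kD+d$ decides whether an event of cause $d$ occurs in $(k,k+1]$, so there are $J=D(K+1)$ stages. Put
\[
S_0=1,\qquad S_j=S_{j-1}-\{F_d(k+1)-F_d(k)\},\qquad \lambda_j=1-S_j/S_{j-1}.
\]
Then $\lambda_j$ is the marginal hazard at stage $j$, and $S_J=S$.

\subsection{Copulas}

Each stage has a bivariate copula $C_j(u,v)$ with density $c_j$, which may depend on $(z,\bar a_k)$. Define
\[
g_j(u)=\int_{\lambda_j}^1c_j(u,v)\,dv,\qquad G_j(u)=\int_0^ug_j(u')\,du'=u-C_j(u,\lambda_j).
\]
A copula is \emph{monotone} if $C(\cdot,v)$ is concave for every $v$; this makes $g_j$ nondecreasing. For $B\ge1$, it is \emph{$B$-regular} if its density has four continuous derivatives in $u$ and
\begin{equation}\label{eq:regular}
c(u,v)\ge 1/B,\qquad |\partial_u^q c(u,v)|\le B\quad(q=0,\dots,4)\qquad\text{on }[0,1]^2.
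\end{equation}
All Frank and Plackett copulas with positive dependence are monotone and regular. Any monotone copula is a uniform limit of regular monotone ones: take its Bernstein approximation \citep{sancetta2004}, which preserves concavity, and mix in a little of the independence copula.

\subsection{The risk-score model}

For each stage the user chooses a real-valued measurable score $R_j=r_j(Z,\bar L_k,\bar A_k)$. Ties are broken by independent standard uniform variables $\xi_j$. Fix $(\bar a,z)$. A \emph{path} consists of covariates and tie-breakers. Let $P$ be the law of a path generated with treatments $\bar a$ and with no events. Write $y\succ_jx$ if $(R_j,\xi_j)$ is lexicographically larger for path $y$ than for path $x$. Starting from $w_0=1$, define
\begin{equation}\label{eq:rank}
u_j(x)=\frac1{S_{j-1}}\int w_{j-1}(y)\ind\{y\succ_jx\}\,P(dy),\qquad w_j(x)=w_{j-1}(x)\,g_j\{u_j(x)\}.
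\end{equation}
Thus $u_j(x)$ is the proportion of the interventional risk set that is at higher risk than $x$.

In the model, an individual with path $x$ who is at risk at stage $j=kD+d$ draws $V_j$ from the density $c_j\{u_j(x),\cdot\}$. Here $u_j$ is computed for the treatments actually received. If $V_j>\lambda_j$ the individual remains at risk. Otherwise
\begin{equation}\label{eq:time}
\Delta=d,\qquad T=\inf\{t>k:F_d(t)-F_d(k)\ge S_{j-1}V_j\}.
\end{equation}
The next lemma is the argument of \citet{seaman2024}, written for several causes and for scores with ties.

\begin{lem}\label{lem:model}
Under $do(\bar a)$, the paths at risk at stage $j$ have law $w_{j-1}P/S_{j-1}$, their ranks $u_j$ are uniform, and \eqref{eq:msm} holds. Given $(Z,\bar L_k,\bar A_k)$ and $T>k$, the law of the outcome in $(k,k+1]$ depends on $\bar L_k$ only through $R_{kD+1},\dots,R_{kD+D}$.
\end{lem}

The proof is given in Appendix~\ref{app:model}. Choosing scores that involve only the last few covariate values therefore imposes the Markov condition exactly.

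\subsection{Exactness and cost}

An algorithm knows the causal margin, scores, copulas and treatment kernels. It learns about the covariate kernels through \emph{calls}, each of which specifies a visit and a history. In our algorithms a call returns one draw of $L_k$. In our lower bounds a call may reveal the entire conditional distribution of $L_k$ at that history. The lower bounds therefore also cover algorithms that evaluate conditional distribution and quantile functions, as that of \citet{lin2025} does.

An algorithm is \emph{exact} if, for every choice of covariate kernels, it stops almost surely and returns a draw from the model. When counting operations, we give unit cost to real arithmetic, to random draws, and to evaluations of scores, margins, copulas and their derivatives.

\section{Simulation Algorithm}\label{sec:method}

Fix a stage $j$ and the path $x$ of the individual being simulated. We cannot compute $u_j(x)$. We shall instead construct a random probability density whose expectation is $c_j\{u_j(x),\cdot\}$. A draw from it has exactly the required law.

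\subsection{Estimating the rank}

Let $\mu$ be a finite collection of paths carrying nonnegative masses, with total mass $|\mu|$. Define $\hat u(\mu)\in[0,1]$ in three steps.
\begin{enumerate}
\item Replace $\mu$ by the probability measure $e^{1-|\mu|}\mu+(1-|\mu|e^{1-|\mu|})\delta_x$.
\item For $i=1,\dots,j-1$, sort the paths by $\succ_i$, highest first. Let $0=s_0\le s_1\le\cdots$ be their cumulative masses, and replace the mass of the $l$th path by
\begin{equation}\label{eq:update}
S_{i-1}\{G_i(s_l/S_{i-1})-G_i(s_{l-1}/S_{i-1})\}.
\end{equation}
The total mass is then $S_i$.
\item Let $\hat u(\mu)$ be the remaining mass of $\{y:y\succ_jx\}$, divided by $S_{j-1}$.
\end{enumerate}
Write $\partial_y$ for differentiation with respect to the mass at $y$, which may be zero. For $\epsilon>0$, let $\mu_\epsilon$ put mass $\epsilon$ on each of a Poisson number, with mean $1/\epsilon$, of independent draws from $P$. We call these draws \emph{auxiliary paths}. They are needed only up to the current visit, and we break the null event of a tie by their labels.

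\begin{lem}\label{lem:stable}
Suppose that, for $i<j$, the function $g_i\in C^4[0,1]$ is nondecreasing and $|g_i^{(p)}|\le B\lambda_i$ for $p=1,\dots,4$, where $B\ge1$. Let $f(\mu)=\varphi\{\hat u(\mu)\}$, where $\varphi\in C^4[0,1]$ and $|\varphi^{(p)}|\le B$ for $p=1,\dots,4$. Then $f(\mu_\epsilon)\to\varphi\{u_j(x)\}$ in probability as $\epsilon\to0$. Moreover, for all $\mu$ and all paths $y_1,\dots,y_q$,
\begin{equation}\label{eq:derivs}
|\partial_{y_1}\cdots\partial_{y_q}f(\mu)|\le\beta^q\quad(q=1,\dots,4),\qquad \beta=240B/S_{j-1}.
\end{equation}
If the $g_i$ are not monotone, the same holds with $\beta=240B/S_{j-1}^{1+B}$.
\end{lem}

The proof is given in Appendix~\ref{app:stable}. The bound does not involve the number of stages. Adding mass to one path pushes the paths below it to safer ranks, so every surviving mass increases, and together they increase by no more than the mass added. A perturbation is therefore never amplified, whatever the covariate dynamics and however the scores reorder the paths.

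\subsection{Removing the bias}

Let $Y,Y'$ be two further draws from $P$, and let $\Theta,\Theta',\Theta''$ have density $2\theta$ on $(0,1)$, all independently. Put $\eta=\epsilon\Theta''$, generate $\mu_\epsilon$ and $\mu_\eta$ from fresh paths, and set
\begin{equation}\label{eq:estimator}
\begin{split}
\hat f={}&f(\mu_\epsilon)-\frac\epsilon2\,\partial_Y^2f(\mu_\epsilon+\epsilon\Theta\delta_Y)
+\frac{\epsilon^2}4\,\Theta\,\partial_Y^3f(\mu_\eta+\eta\Theta\delta_Y)\\
&+\frac{\epsilon^2}8\,\partial_Y^2\partial_{Y'}^2f(\mu_\eta+\eta\Theta\delta_Y+\eta\Theta'\delta_{Y'}).
\end{split}
\end{equation}

\begin{lem}\label{lem:debias}
In the setting of Lemma~\ref{lem:stable}, let $\epsilon\le\beta^{-2}$. Then $\E\hat f=\varphi\{u_j(x)\}$, and $|\hat f-f(\mu_\epsilon)|\le\epsilon\beta^2$ for every realization. The expected number of auxiliary paths is $3/\epsilon+2$.
\end{lem}

The proof is given in Appendix~\ref{app:debias}. The derivatives in \eqref{eq:estimator} are obtained exactly by carrying truncated Taylor polynomials in two variables through Steps 1--3. This multiplies the work by a constant.

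\subsection{Simulation algorithm}

For $B$-regular copulas, apply \eqref{eq:estimator} to $\varphi=c_j(\cdot,v)$ with $\epsilon=1/(B\beta^2)$. Use the same random variables for every $v$, and call the result $\hat c_j(v)$. Algorithm~\ref{alg:sim} constructs $\hat c_j$ only when an event has been proposed, which is rare if the marginal hazard is small.

\begin{algorithm}[ht]
\caption{Simulation of one individual}\label{alg:sim}
\begin{algorithmic}
\State Sample $z$
\For{$k=0,\dots,K$}
  \State Sample $l_k$ and $a_k$ from their kernels
  \For{$d=1,\dots,D$}
    \State $j\gets kD+d$; \ $V_j\gets1$; \ sample $\xi_j,W\sim\operatorname{U}(0,1)$
    \If{$2B\lambda_j>1$}
      \State Construct $\hat c_j$ from fresh auxiliary paths with treatments $\bar a_k$
      \State Sample $V_j$ from the density $\hat c_j$, by rejection from $\operatorname{U}(0,1)$
    \ElsIf{$W<2B\lambda_j$}
      \State Construct $\hat c_j$ from fresh auxiliary paths with treatments $\bar a_k$
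      \State Sample $v\sim\operatorname{U}(0,\lambda_j)$, and set $V_j\gets v$ with probability $\hat c_j(v)/(2B)$
    \EndIf
    \If{$V_j\le\lambda_j$}
      \State \Return $(z,\bar l_k,\bar a_k)$ and $(T,\Delta)$ from \eqref{eq:time}
    \EndIf
  \EndFor
\EndFor
\State \Return $(z,\bar l_K,\bar a_K)$ and no event
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
Take any marginal structural model \eqref{eq:msm}, any covariate and treatment kernels, any scores, and any monotone $B$-regular copulas. Then Algorithm~\ref{alg:sim} is exact. In particular, its output satisfies \eqref{eq:msm} and the Markov condition of Lemma~\ref{lem:model}. There is an absolute constant $\kappa$ such that the expected number $\mathcal N$ of auxiliary paths satisfies
\[
\mathcal N\le\kappa B^4(S_*^{-2}-1).
\]
When treatment is fixed at $\bar a$ and $Z=z$, it satisfies $\mathcal N\le\kappa B^4(S^{-1}-1)$. The expected number of calls is at most $(K+1)(1+\mathcal N)$, and the expected number of operations is $O\{JB^4S_*^{-2}\log(2B/S_*)\}$.

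For regular copulas that are not monotone, the algorithm with the second value of $\beta$ in Lemma~\ref{lem:stable} is exact, and $\mathcal N\le\kappa B^4(S_*^{-2-2B}-1)$.
\end{theorem}

The proof is given in Appendix~\ref{app:main}. The bounds on $\mathcal N$ do not involve $K$, $D$ or the dimension of the covariates. Suppose that $B$, $D$ and $S_*$ are fixed, and that sampling and scoring $p$ covariates takes $O(p)$ operations. The expected cost is then $O(pK)$, compared with $O(pK^2)$ for the algorithm of \citet{lin2025}.

\begin{remark}
An outcome measured at the end of follow-up is covered as well. Use no removals before the last stage, sample $V_J$ from $\hat c_J$, and apply the quantile function of the causal margin. This imposes the Markov condition in the setting of \citet[Section 4]{lin2025}, with $O(B^3)$ auxiliary paths on average.
\end{remark}

\subsection{Illustrative example}\label{sec:example}

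Consider two causes with cause-specific Cox models $\alpha_d=\alpha_{0d}\exp(\theta_da_k)$ on $(k,k+1]$, and put $\alpha_+=\alpha_1+\alpha_2$. Then
\[
F_d(t)-F_d(k)=S_{2k}\,\frac{\alpha_d}{\alpha_+}\{1-e^{-\alpha_+(t-k)}\},\qquad k<t\le k+1.
\]
For a subdistribution hazard $\gamma_1$ \citep{fine1999}, take instead $F_1(t)=1-\exp\{-\int_0^t\gamma_1\}$, with any $F_2$ that keeps $F_1+F_2$ bounded away from one. In either case, use a Frank copula and, for each cause, a linear predictor in $L_k$ as the score. The simulated hazards then depend on the covariate history only through $L_k$, and the causal parameters are exactly those specified. Dividing the same follow-up period into more visits does not increase the bound on $\mathcal N$.

\section{Limits of Exact Simulation}\label{sec:limits}

\subsection{Optimality}

The next result shows that both exponents in Theorem~\ref{thm:main} are the smallest that hold for all regular monotone copulas, and that the factor $K$ must multiply them.

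\begin{theorem}\label{thm:lower}
For every $\gamma>0$ there are a monotone Frank copula and a constant $b>0$ with the following property. For all integers $n\ge1$ and $K\ge2n$, there is a specification with this copula, one cause, binary treatment and $S=S_*=(4/5)^{n+1}$, for which every exact algorithm makes at least
\[
b\,K\,S^{-2+\gamma}
\]
calls on average for some covariate kernels. With treatment fixed, the corresponding lower bound is $b\,K\,S^{-1+\gamma}$.
\end{theorem}

The proof is given in Appendix~\ref{app:lower}. The exponents differ because, in observational data, treatment can follow the covariates so as to keep an individual alive. Most individuals may then reach a late visit at which the interventional risk set is very small.

\subsection{The Gaussian copula}

For the Gaussian copula with correlation $\rho\in(0,1)$,
\begin{equation}\label{eq:gauss}
g_j(u)=\Phi\left\{\frac{\rho\,\Phi^{-1}(u)-\Phi^{-1}(\lambda_j)}{\sqrt{1-\rho^2}}\right\}.
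\end{equation}
This copula is monotone but not regular. Since $g_j(0)=0$, failure is certain at the very top of the risk set, and this turns out to be expensive.

\begin{theorem}\label{thm:gauss}
Take one cause, a fixed treatment sequence, and hazards $\lambda_j\in(0,1)$. Let $\alpha>0$, and suppose that $g_j(u)=O(u^{\alpha'})$ as $u\to0$, for every $j$ and every $\alpha'<\alpha$. Use a constant score at visit $0$ and the score $L_k$ at visits $k\ge1$. Then every exact algorithm makes at least $S(1+\alpha)^K$ calls on average for some covariate kernels. This bound equals $S(1-\rho^2)^{-K}$ for the Gaussian copula, and $S(1+\theta)^K$ for the Clayton copula with parameter $\theta>0$.
\end{theorem}

The proof is given in Appendix~\ref{app:gauss}. For $\rho=0.9$ and $K=10$, the bound exceeds $1.6\times10^7\,S$ calls per individual. By contrast, a regular monotone copula arbitrarily close to the Gaussian has cost linear in $K$ when $S_*$ is fixed, and it preserves the marginal model and the Markov condition exactly.

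The last two results concern discrete-time outcomes, in which only the cause and the interval of the event are recorded. The first shows that the Gaussian model of \citet{seaman2024} can be simulated exactly.

\begin{proposition}\label{prop:gauss}
Suppose that treatment takes finitely many values, the copulas are Gaussian with correlation $\rho\in(0,1)$, and $\delta\le\lambda_j\le1-\delta$ throughout, where $\delta>0$. There is an exact algorithm for the discrete-time model whose expected number of calls is at most $\{\kappa\log^3(e/\delta)\}^J$. Here $\kappa$ depends only on $\rho$ and the number of treatment values.
\end{proposition}

For a constant hazard $\lambda\in(0,\rho^2)$, the optimal cost is therefore $e^{\Theta(K)}$. The second result shows that, for Bernstein copulas, certain failure at the top is the only cause of exponential cost.

\begin{proposition}\label{prop:bernstein}
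Suppose that $1-g_j(u)=\sum_{i=0}^nh_{ji}\binom niu^i(1-u)^{n-i}$, where $n\ge1$ and $1\ge h_{j0}\ge\dots\ge h_{jn}\ge0$. If $g_j(0)\ge\gamma>0$ at all stages, the discrete-time model can be simulated exactly at an expected cost polynomial in $J$, $n$, $1/\gamma$ and $1/S_*$. If $g_j(0)=0$ at all stages, Theorem~\ref{thm:gauss} applies with $\alpha=1$.
\end{proposition}

The proofs are given in Appendices~\ref{app:gaussupper} and~\ref{app:bernstein}.

\section{Discussion}\label{sec:discuss}

An exact marginal model, an exact Markov condition and total-effect models for competing risks can all be obtained together, at a cost linear in the number of visits. The method uses a risk score in place of the pair-copula construction, so it does not reproduce the joint distributions of \citet{lin2025}. Their algorithm also has a deterministic cost bound that does not involve $S_*$, which Theorem~\ref{thm:lower} rules out for risk-score models. Our constants come from crude worst-case estimates and are large, and we have not studied running times numerically.

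The Gaussian case is not fully settled. With hazards of order $1/K$, our bounds are $\Omega\{(1-\rho^2)^{-K}\}$ and $\exp\{O(K\log\log K)\}$. We do not know whether the lower bound can be attained up to a polynomial factor. It concerns exact algorithms only, and does not limit the accuracy of the Monte Carlo method of \citet{seaman2024}.

\appendix

\section{Proof of Lemma \ref{lem:model}}\label{app:model}

\begin{proof}
Under $do(\bar a)$ we may generate the whole path first and decide the stages afterwards. Suppose that the paths at risk at stage $j$ form the measure $w_{j-1}P$, of mass $S_{j-1}$. This holds for $j=1$. Let $Q=w_{j-1}P/S_{j-1}$. Neither $w_{j-1}$ nor $R_j$ involves $\xi_j$, so under $Q$ the variable $\xi_j$ is uniform and independent of $R_j$. Also
\begin{equation}\label{eq:pit}
u_j(x)=Q\{R_j>R_j(x)\}+\{1-\xi_j(x)\}\,Q\{R_j=R_j(x)\}.
\end{equation}
This randomized probability integral transform is uniform under $Q$ \citep{ruschendorf2009}. Since $c_j$ is a copula density, $V_j$ is also uniform among those at risk. By \eqref{eq:time}, an event at stage $j=kD+d$ with $T\le t$ has probability $F_d(t)-F_d(k)$, for $k<t\le k+1$. The remaining paths form the measure $w_jP$, of mass $S_{j-1}(1-\lambda_j)=S_j$. Induction proves the first assertion.

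By \eqref{eq:pit}, $u_j$ is a function of $(z,\bar a_k,R_j,\xi_j)$. The variable $\xi_j$ is independent of the past and is used only to draw $V_j$. Integrating out the tie-breakers of the interval proves the second assertion.
\end{proof}

\section{Proof of Lemma \ref{lem:stable}}\label{app:stable}

\begin{proof}
Fix a finite list of paths that includes $x,y_1,\dots,y_q$ and the support of $\mu$, and regard each step as a map of the vector of masses. For such a map $\phi$, let $[\phi]_q$ be the supremum of the $\ell^1$ norms of its partial derivatives of order $q$. The chain rule gives
\begin{equation}\label{eq:chain}
[\phi\circ\chi]_q\le\sum_\pi[\phi]_{|\pi|}\prod_{b\in\pi}[\chi]_{|b|},
\end{equation}
where $\pi$ runs over the partitions of $\{1,\dots,q\}$. For $q=1,2,3,4$ there are $1,2,5,15$ partitions, hence at most $2^q$.

\textbf{One stage.} Let $\psi_i$ be the map \eqref{eq:update}, defined on nonnegative vectors of total mass at most $S_{i-1}$. Put $H(s)=S_{i-1}G_i(s/S_{i-1})$. Differentiate $\psi_i$ with respect to $q$ masses, and let $l$ be the last of their positions in the sorted list. The resulting vector is zero before position $l$. From there on its entries are
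\[
H^{(q)}(s_l),\quad H^{(q)}(s_{l+1})-H^{(q)}(s_l),\quad H^{(q)}(s_{l+2})-H^{(q)}(s_{l+1}),\ \dots
\]
For $q=1$ these entries are nonnegative, because $g_i$ is nondecreasing, and their sum is a value of $g_i$. For general $q$ their $\ell^1$ norm is at most $\sup|H^{(q)}|+\int_0^{S_{i-1}}|H^{(q+1)}|$. Since $H^{(q)}(s)=S_{i-1}^{1-q}g_i^{(q-1)}(s/S_{i-1})$, we obtain
\[
[\psi_i]_1\le1,\qquad[\psi_i]_q\le2B\lambda_iS_{i-1}^{1-q}\quad(q=2,3,4).
\]

\textbf{Several stages.} Let $\Psi_i=\psi_i\circ\dots\circ\psi_1$, with $\Psi_0$ the identity. We claim that
\begin{equation}\label{eq:Psi}
[\Psi_i]_q\le(10B/S_i)^{q-1}\qquad(q=1,\dots,4).
\end{equation}
The case $q=1$ is immediate. Let $q\ge2$ and assume the claim for lower orders. In \eqref{eq:chain} for $\psi_i\circ\Psi_{i-1}$, the partition with one block contributes at most $[\Psi_{i-1}]_q$. A partition with $p\ge2$ blocks contributes at most
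\[
2B\lambda_iS_{i-1}^{1-p}(10B/S_{i-1})^{q-p}\le2B(10B)^{q-2}\lambda_iS_{i-1}^{1-q}.
\]
There are $1,4,14$ such partitions for $q=2,3,4$. For every $r>0$,
\begin{equation}\label{eq:sum}
\sum_{m\le i}\lambda_mS_{m-1}^{-r}=\sum_{m\le i}\frac{S_{m-1}-S_m}{S_{m-1}^{r+1}}\le\int_{S_i}^1s^{-r-1}\,ds=\frac{S_i^{-r}-1}r.
\end{equation}
Sum over stages and take $r=q-1$. The numerical factors are $2$, $4$ and $28/3$, all at most $10$, and \eqref{eq:Psi} follows.

\textbf{The functional.} Let $N$ be the map in Step 1. Direct differentiation bounds the norm of a derivative of order $q$ by $2e^{1-|\mu|}(|\mu|+q)\le2eq\le6^q$. By \eqref{eq:chain} and \eqref{eq:Psi},
\[
[\hat u]_q\le\frac{2^q\,6^q\,(10B/S_{j-1})^{q-1}}{S_{j-1}}=\frac{(120B/S_{j-1})^q}{10B}.
\]
One more application of \eqref{eq:chain} gives $[f]_q\le(240B/S_{j-1})^q$.

Without monotonicity we have $[\psi_i]_1\le1+B\lambda_i$, and the other bounds on $\psi_i$ are unchanged. Put $\Gamma_i=\prod_{m\le i}(1+B\lambda_m)\le S_i^{-B}$. The same induction, applied to $[\Psi_i]_q/\Gamma_i^q$, gives \eqref{eq:Psi} with an extra factor $\Gamma_i^q$. This yields the second value of $\beta$.

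\textbf{Consistency.} Take $\mu=\mu_\epsilon$ and let $\epsilon\to0$; all limits are in probability. Since $|\mu|\to1$, the mass placed at $x$ tends to zero, and no stage increases it. Write the mass of an auxiliary path $y$ after stage $i$ as $\epsilon\hat w_i(y)$, and let $e_i=\max_y|\hat w_i(y)-w_i(y)|$. Then $e_0\to0$.

Suppose that $e_{i-1}\to0$. The sets $\{y:y\succ_ix'\}$ are nested as $x'$ varies, so the Glivenko--Cantelli theorem gives
\[
\sup_{x'}\left|\int w_{i-1}(y)\ind\{y\succ_ix'\}\,(\mu-P)(dy)\right|\to0.
\]
It follows that both cumulative masses in \eqref{eq:update} for a path $y$ differ from $S_{i-1}u_i(y)$ by $o(1)$, uniformly in $y$. The update multiplies the mass of $y$ by the average of $g_i$ between the two corresponding ranks. Uniform continuity of $g_i$ gives $e_i\to0$. The same estimate with $i=j$ and $x'=x$ gives $\hat u(\mu_\epsilon)\to u_j(x)$.
\end{proof}

\section{Proof of Lemma \ref{lem:debias}}\label{app:debias}

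\begin{proof}
Let $\phi$ be a bounded functional with bounded continuous derivatives of orders one and two. We have
\[
\E\phi(\mu_\epsilon)=\sum_{n\ge0}e^{-1/\epsilon}\frac{\epsilon^{-n}}{n!}\,\E\phi\Big(\epsilon\sum_{i\le n}\delta_{Y_i}\Big),
\]
with the $Y_i$ independent draws from $P$. The inner expectation has derivative $O(n)$, so the series may be differentiated term by term for $\epsilon>0$. Differentiating the Poisson weights gives $-\epsilon^{-2}\E\{\phi(\mu_\epsilon+\epsilon\delta_Y)-\phi(\mu_\epsilon)\}$. Differentiating the masses, using exchangeability and shifting $n$ by one gives $\epsilon^{-1}\E\,\partial_Y\phi(\mu_\epsilon+\epsilon\delta_Y)$; this step is the Mecke formula \citep{last2017}. For $h(t)=\phi(\mu_\epsilon+t\delta_Y)$,
\[
\epsilon h'(\epsilon)-h(\epsilon)+h(0)=\epsilon^2\int_0^1\theta h''(\epsilon\theta)\,d\theta.
\]
Therefore
\begin{equation}\label{eq:mecke}
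\frac d{d\epsilon}\E\phi(\mu_\epsilon)=\frac12\,\E\,\partial_Y^2\phi(\mu_\epsilon+\epsilon\Theta\delta_Y).
\end{equation}

Let $M(\epsilon)=\E f(\mu_\epsilon)$. Then $M'$ is given by \eqref{eq:mecke} with $\phi=f$. Differentiate once more, applying \eqref{eq:mecke} to $\partial_Y^2f(\,\cdot+\epsilon\Theta\delta_Y)$ and accounting for the explicit $\epsilon$:
\[
M''(\epsilon)=\frac12\,\E\,\Theta\,\partial_Y^3f(\mu_\epsilon+\epsilon\Theta\delta_Y)+\frac14\,\E\,\partial_Y^2\partial_{Y'}^2f(\mu_\epsilon+\epsilon\Theta\delta_Y+\epsilon\Theta'\delta_{Y'}).
\]
Both derivatives are bounded by \eqref{eq:derivs}. Lemma~\ref{lem:stable} and bounded convergence give $M(0+)=\varphi\{u_j(x)\}$. Taylor's formula now yields
\[
M(0+)=M(\epsilon)-\epsilon M'(\epsilon)+\int_0^\epsilon tM''(t)\,dt
=M(\epsilon)-\epsilon M'(\epsilon)+\frac{\epsilon^2}2\,\E M''(\eta)=\E\hat f.
\]
By \eqref{eq:derivs}, the correction terms in \eqref{eq:estimator} total at most $\epsilon\beta^2/2+\epsilon^2\beta^3/4+\epsilon^2\beta^4/8\le\epsilon\beta^2$ in absolute value. Finally, $\E(1/\eta)=2/\epsilon$, which gives the number of paths.
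\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{app:main}

\begin{proof}
Since $1-g_i(u)=\int_0^{\lambda_i}c_i(u,v)\,dv$, condition \eqref{eq:regular} gives the hypotheses of Lemma~\ref{lem:stable}. By Lemma~\ref{lem:debias}, $\hat c_j(v)$ is within $1/B$ of a value of $c_j(\cdot,v)$, so $0\le\hat c_j\le2B$. The integral $\int_0^1c_j\{\hat u(\mu),v\}\,dv$ equals one for every $\mu$, so the derivative terms in \eqref{eq:estimator} integrate to zero. Hence $\hat c_j$ is a probability density, and every step of the algorithm is well defined.

Condition on everything generated before stage $j$, and on $\xi_j$. In either branch, $V_j$ has density $\E\hat c_j(v)=c_j\{u_j(x),v\}$ on $(0,\lambda_j)$. The auxiliary variables are fresh at each stage, so induction over stages proves exactness. The causal margin and the Markov condition follow from Lemma~\ref{lem:model}.

An individual at risk at stage $j$ requires $\hat c_j$ with probability at most $2B\lambda_j$. Its construction uses $O(B^3S_{j-1}^{-2})$ paths on average. Thus, for an absolute constant $\kappa$,
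\[
\mathcal N\le\kappa B^4\,\E\sum_j\ind\{\text{at risk at stage }j\}\,\lambda_jS_{j-1}^{-2}.
\]
Along every treatment sequence, \eqref{eq:sum} bounds the sum by $S_*^{-2}-1$. With $\bar a$ and $z$ fixed, the indicator has mean $S_{j-1}$, and \eqref{eq:sum} with $r=1$ gives $S^{-1}-1$. Without monotonicity the summand involves $S_{j-1}^{-2-2B}$, and we use $r=2+2B$.

Each path takes at most $K+1$ calls. Processing $n$ paths takes $O\{Jn\log(2+n)\}$ operations. The mean of $n\log(2+n)$ is $O\{\epsilon^{-1}\log(2+\epsilon^{-1})\}$ for both $\mu_\epsilon$ and $\mu_\eta$, because $\eta$ has density $2t/\epsilon^2$ on $(0,\epsilon)$. Once the values and derivatives of $\hat u$ are stored, evaluating $\hat c_j(v)$ takes $O(1)$ operations, and rejection sampling takes $2B$ evaluations on average. Summing over stages as above gives the operation count.
\end{proof}

\section{Proof of Theorem \ref{thm:lower}}\label{app:lower}

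\begin{proof}
\textbf{The copula.} Choose $\delta\in(0,1/2)$ with $(1-\delta)^4\ge(4/5)^\gamma$. For the Frank copula $C$ with parameter $\theta>0$, put $G(p)=p-C(p,1/5)$ and $g=G'$. The map
\[
\tau(p)=1-\tfrac54G(p)
\]
decreases from $1$ to $0$, so it has a unique fixed point $p^*$. As $\theta\to\infty$, the convex function $G$ tends uniformly to $(p-1/5)_+$. Hence $p^*\to5/9$ and $g(1/4)\to1$. Fix $\theta$ such that $1/2<p^*<2/3$ and $g(1/4)\ge1-\delta$.

\textbf{The specification.} Let $m=K-n\ge K/2$. The marginal hazard is zero in the intervals $k<m$, and is $1/5$ in the intervals $k=m,\dots,K$. Let $L_k=(U_k,W_k,I_k)$, where the $U_k$ are uniform and the $W_k$ are fair bits, all independent. Given sets $E_0,\dots,E_{m-1}\subseteq[0,1]$, put $I_0=0$ and
\[
I_{k+1}=\max(I_k,\ind\{U_k\in E_k\})\quad(k<m),\qquad I_{k+1}=1-I_k\quad(k\ge m).
\]
Treatment equals $W_k$ with probability $1-\delta$, and equals $1-W_k$ otherwise. The score is $I_k(1+\ind\{A_k\ne W_k\})$ at visits $k<K$, and is $I_K$ at visit $K$.

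Let $p_k$ be the proportion with $I_k=1$ in the interventional risk set. Then $p_m=p:=1-\prod_k(1-|E_k|)$. Those with $I_k=1$ occupy the ranks $(0,p_k)$, so $p_{k+1}=\tau(p_k)$ for $k\ge m$, whatever the treatments.

Let $\sigma(p)$ be the probability that the output is at risk at visit $K$ with $I_K=1$. This is a continuous function of $p$. Given that event, the rank is uniform on $(0,p_K)$, so failure in the last interval has probability $q(p)=C(p_K,1/5)/p_K$. Since $C(\cdot,1/5)$ is strictly concave and vanishes at zero, $C(t,1/5)/t$ has a nonzero derivative at $t=p^*$. Thus
\begin{equation}\label{eq:slope}
|q'(p^*)|=b_1|\tau'(p^*)|^n\ge b_1\{\tfrac54(1-\delta)\}^n,
\end{equation}
where $b_1>0$ depends only on $\theta$.

With treatment fixed, $\sigma(p^*)=p^*(4/5)^n$. In observational data, an individual with $A_k=W_k$ at a visit $m\le k<K$ has rank at least $p^*/2>1/4$. Each such interval is therefore survived with conditional probability at least $(1-\delta)^2$. The value of $I_m$ that leads to $I_K=1$ has probability at least $1/3$. So $\sigma(p^*)\ge(1-\delta)^{2n}/3$.

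\textbf{The information bound.} Divide $[0,1]$ into $M$ equal cells, and include each cell in each $E_k$ independently with probability $\vartheta$. As $M\to\infty$, $p$ tends in probability to $p_\vartheta=1-(1-\vartheta)^m$. Each call reveals at most one inclusion bit. Suppose that an exact algorithm makes at most $\bar N$ calls on average for all such kernels.

Write $\kl$ for the Kullback--Leibler divergence between Bernoulli laws. By the chain rule, the divergence between the laws of the algorithm's transcript under $\vartheta$ and $\vartheta'$ is at most $\bar N\kl(\vartheta,\vartheta')$; compare \citet[Lemma 1]{kaufmann2016}. The divergence between the outputs is no larger. Reduce the output to three values, recording whether the event defining $\sigma$ occurs and, if so, whether failure follows. Let $M\to\infty$. The chain rule and Pinsker's inequality give
\[
2\sigma(p_\vartheta)\{q(p_\vartheta)-q(p_{\vartheta'})\}^2\le\bar N\kl(\vartheta,\vartheta').
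\]
Choose $\vartheta$ with $p_\vartheta=p^*$, so that $\vartheta\ge p^*/m$, and let $\vartheta'\to\vartheta$. Then
\[
\bar N\ge4\vartheta(1-\vartheta)\left\{\frac{m(1-p^*)}{1-\vartheta}\right\}^2\sigma(p^*)\,q'(p^*)^2\ge4p^*(1-p^*)^2\,m\,\sigma(p^*)\,q'(p^*)^2.
\]
Insert \eqref{eq:slope} and the two estimates of $\sigma(p^*)$. Up to a positive constant, the resulting bounds are at least $K(5/4)^{(2-\gamma)n}$ and $K(5/4)^{(1-\gamma)n}$. Halving the constant ensures that the bound is attained by some kernels.
\end{proof}

\section{Proof of Theorem \ref{thm:gauss}}\label{app:gauss}

\begin{proof}
For a Borel set $E\subseteq[0,1]$, let $L_0$ be uniform, let $L_1=\ind\{L_0\in E\}$, and let $L_k=L_1$ for $k>1$. Let $\mathcal S$ be the event that the output has $L_1=1$ and survives to the end. In each of the last $K$ stages, the proportion $p$ of the risk set with $L_1=1$ changes to $G_j(p)/(1-\lambda_j)$. This is $O(p^{1+\alpha'})$ for every $\alpha'<\alpha$. Hence $\Pr(\mathcal S)=\phi(|E|)$ for a continuous function $\phi$ satisfying
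\[
\phi(p)=O(p^r)\quad\text{as }p\to0,\qquad\text{for every }r<(1+\alpha)^K.
\]

Fix $E$, and let $N$ be the number of calls made by an exact algorithm on this input. Each call reveals membership in $E$ for at most one point. Independently, retain each of $M$ equal cells of $[0,1]$ with probability $\delta$, and let $\mathcal M$ be the union of the retained cells. Run the algorithm on $E\cap\mathcal M$ with the same internal randomness. Given the first run, all of its queried points lie in $\mathcal M$ with probability at least $\delta^N$. In that case the two runs coincide. Exactness on every $E\cap\mathcal M$ implies
\[
\E(\delta^N\ind_{\mathcal S})\le\E\,\phi(|E\cap\mathcal M|)\longrightarrow\phi(\delta|E|)\qquad(M\to\infty),
\]
because $|E\cap\mathcal M|$ has mean $\delta|E|$ and variance at most $1/M$. Letting $\delta\to0$ shows that $\Pr(\mathcal S,\,N=n)=0$ for every integer $n<(1+\alpha)^K$. Thus $\E N\ge\phi(|E|)(1+\alpha)^K$ for every $E$. Taking $E=[0,1]$ gives $\phi(1)=S$.

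For the Gaussian copula, \eqref{eq:gauss} gives $\log g_j(u)/\log u\to\rho^2/(1-\rho^2)$. For the Clayton copula, $g_j(u)=1-\{1+u^\theta(\lambda_j^{-\theta}-1)\}^{-1-1/\theta}=O(u^\theta)$.
\end{proof}

\section{Proof of Proposition \ref{prop:gauss}}\label{app:gaussupper}

We first construct a Bernoulli factory whose cost is integrable over the rank.

\begin{lem}\label{lem:logit}
Let $\psi:\mathbb R\to(0,1)$ be nonincreasing and $C^4$. Suppose that $|\psi''|$ and $|\psi''''|$ are at most $M\min(\psi,1-\psi)$ for an integer $M\ge1$, and that $I=\int_0^\infty\psi+\int_{-\infty}^0(1-\psi)$ is finite. Then independent coins of unknown probability $u\in(0,1)$ can be used to produce a coin of probability $\psi(\logit u)$. The expected number of coins used, integrated over $u$, is $O\{M(1+I)\}$.
\end{lem}

\begin{proof}
Flip the coins at the arrivals of a Poisson process of rate one. Let $\tau_1$ and $\tau_0$ be the times of the $l$th success and the $l$th failure, and put $s=\logit u$. Then $s_l=\log(\tau_0/\tau_1)$ has the law of $s+\log(\Gamma_l'/\Gamma_l)$, where $\Gamma_l,\Gamma_l'$ are independent gamma variables of shape $l$. Now $\Gamma_l$ has the law of $\Gamma_{l+1}U^{1/l}$, with $U$ an independent uniform variable. So $s_l$ has the law of $s_{l+1}$ plus independent Laplace noise of scale $1/l$. Two integrations by parts give
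\begin{equation}\label{eq:laplace}
\E\phi(s_{l+1})=\E(\phi-l^{-2}\phi'')(s_l)
\end{equation}
for every bounded $\phi$ with a bounded continuous second derivative.

Put $n=4M+1$ and
\[
d_l=\sum_{i\ge l}i^{-2},\qquad e_l=\sum_{i\ge l}d_{i+1}i^{-2},\qquad\phi_l=(1-2Me_l)\psi-d_l\psi''.
\]
Then $\E\phi_l(s_l)\to\psi(s)$. Expanding $\phi_{l+1}-l^{-2}\phi_{l+1}''-\phi_l$ and telescoping by \eqref{eq:laplace}, we get
\[
\psi(s)=(1-2Me_n)\,\E\pi_*(s_n)+\sum_{l\ge n}\frac{2Md_{l+1}}{l^2}\,\E\pi_l(s_l),
\]
where
\[
\pi_*=\psi-\frac{d_n}{1-2Me_n}\psi'',\qquad\pi_l=\psi+\frac{\psi''''}{2M}+\frac{e_{l+1}}{d_{l+1}}\psi''.
\]
We have $d_l\le1/(l-1)$ and $e_l\le d_ld_{l+1}$. It follows that the weights are positive and sum to one, and that the mean level $l$ under these weights is at most $n+1$. It also follows that each of the functions $\pi$ satisfies $|\pi-\psi|\le\min(\psi,1-\psi)$, and so takes values in $[0,1]$. Choose a term with these weights, draw a uniform $W$, and output $\ind\{W<\pi(s_l)\}$. This has the required probability.

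The output can often be determined early. Let $t\ge0$ be the least number with $2\psi(t)\le W$ and $2\{1-\psi(-t)\}\le1-W$. Then $\E t\le2I$. Almost surely, the output is $0$ if $s_l>t$ and is $1$ if $s_l<-t$. We may therefore stop the clock at
\[
\min\{\max(\tau_0,\tau_1),\ e^t\min(\tau_0,\tau_1)\}.
\]
Given $l$ and $t$, the expected number of flips equals the mean of this stopping time, which is at most $l\min[1/\{u(1-u)\},\,2e^t]$. The integral of this bound over $u$ is at most $4l(1+t)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gauss}]
Throughout, $\kappa$ denotes a constant depending only on $\rho$. Let
\[
\psi(s)=1-g_j(\expit s)=\Phi\{x_0-x_1\zeta(s)\},\qquad\zeta(s)=\Phi^{-1}(\expit s),
\]
where $x_0=\Phi^{-1}(\lambda_j)/\sqrt{1-\rho^2}$ and $x_1=\rho/\sqrt{1-\rho^2}$. Then $\zeta'=\omega(\zeta)$, where $\omega(y)=\Phi(y)\Phi(-y)/\Phi'(y)$ is even. For $y\ge0$ we have $\omega(y)=\Phi(y)\int_0^\infty e^{-yt-t^2/2}\,dt$. So $\omega(y)$ is of exact order $1/(1+|y|)$, and each derivative of $\omega$ is bounded. Consequently $|\zeta^{(q)}|\le\kappa/(1+|\zeta|)$ for $1\le q\le4$.

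Mills' ratio gives $|\Phi^{(p)}(y)|\le\kappa(1+|y|)^p\min\{\Phi(y),\Phi(-y)\}$ for $1\le p\le4$. By the chain rule, Lemma~\ref{lem:logit} applies with $M\le\kappa(1+|x_0|)^4$. The substitution $ds=d\zeta/\omega(\zeta)$ gives $I\le\kappa(1+x_0^2)$. The integrated number $\chi_j$ of coins is therefore at most $\kappa\log^3(e/\delta)$.

Fix $(\bar a,z)$ and define the algorithm recursively in $j$. To decide stage $j$ for a path $x$, apply Lemma~\ref{lem:logit} to coins $\ind\{y\succ_jx\}$. Each $y$ is obtained by running fresh paths through stages $1,\dots,j-1$ until one survives. By induction and Lemma~\ref{lem:model}, these are independent coins of probability $u_j(x)$, so the algorithm is exact.

Let $m_j$ be the expected number of paths used to run a fresh path through the first $j$ stages, counting the path itself, so that $m_0=1$. By Wald's identity, a coin at stage $j$ costs $m_{j-1}/S_{j-1}$ paths on average. The path reaches stage $j$ with probability $S_{j-1}$, and its rank is then uniform. Applying Wald's identity again gives $m_j=(1+\chi_j)m_{j-1}$.

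In observational data, the measure of paths that are at risk and have received $\bar a_k$ is at most the corresponding measure under $do(\bar a_k)$, since treatment probabilities are at most one. If treatment takes $a$ values, the expected number of calls is thus at most $(K+1)a^{K+1}\sup_{\bar a,z}m_J$. This has the stated form.
\end{proof}

\section{Proof of Proposition \ref{prop:bernstein}}\label{app:bernstein}

\begin{proof}
The coefficients $h_{ji}$ have average $\lambda_j$, so each is at most $(n+1)\lambda_j$. The hypotheses of Lemma~\ref{lem:stable} therefore hold with $B=(n+1)(2n)^4$. Suppose that $g_i(0)\ge\gamma$ for all $i$. For any path $y$, apply Lemma~\ref{lem:debias} at stage $i$ with
\[
\varphi=\{1-1/(2J)\}g_i,\qquad\epsilon\beta^2=\min\{\gamma/2,\,1/(2J)\}.
\]
The estimator lies in $[0,1]$, so it gives a coin of probability $\{1-1/(2J)\}g_i\{u_i(y)\}$ at polynomial expected cost.

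Draw $y$ from $P$, and accept it if independent coins for all stages $i<j$ succeed. The acceptance probability is at least $S_{j-1}/2$, and an accepted path has law $w_{j-1}P/S_{j-1}$. Generate $n$ accepted paths. If $i$ of them satisfy $y\succ_jx$, declare an event for $x$ with probability $h_{ji}$. The probability of an event is then $1-g_j\{u_j(x)\}$, and the total expected cost over all stages is polynomial.

If instead $g_j(0)=0$, then $g_j(u)=O(u)$, which is the hypothesis of Theorem~\ref{thm:gauss} with $\alpha=1$.
\end{proof}

\end{document}
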